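\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claim}{\par\smallskip\noindent\underline{Claim:}\ \itshape}{\par\smallskip}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\smallskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OM}{\mathcal{O}_M}
\newcommand{\OC}{\mathcal{O}_C'}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\db}{\overline{\partial}}
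\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[Surjectivity of differential operators on $\mathcal{O}_M$]{On the surjectivity of partial differential operators on the space of slowly increasing smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{\emph{Primary.} 35E20, 46E10. \emph{Secondary.} 35A01, 32U05, 46F10.}
\keywords{Slowly increasing functions; division of rapidly decreasing distributions; overdetermined systems; two-constants inequality; Runge type approximation}

\begin{document}
\begin{abstract}
We determine which constant coefficient partial differential operators are surjective on Schwartz's space $\OM(\R^n)$ of slowly increasing smooth functions. Equivalently, we solve the problem of dividing rapidly decreasing distributions by polynomials. The answer is a geometric condition on the real translates at infinity of the complex zero variety. We obtain the same characterization for arbitrary systems.
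\end{abstract}
\maketitle

\section{Introduction}

One of the oldest questions about a constant coefficient operator $P(D)$, $D=-i\partial$, is whether $P(D)u=f$ can be solved without leaving the space to which $f$ belongs. For $C^\infty(X)$ and $\mathcal{D}'(X)$ it was settled by Ehrenpreis, Malgrange, and H\"ormander; see \cite{Ho2}. For real analytic functions on $\R^n$, the answer is H\"ormander's Phragm\'en--Lindel\"of condition \cite{Ho73}.

Growth restrictions at infinity change the problem. By the division theorem of H\"ormander \cite{Ho58} and {\L}ojasiewicz \cite{Lo}, there is no obstruction in $\mathcal{S}'(\R^n)$. For weighted spaces of smooth functions in the plane, Kruse \cite{Kr} studied the Cauchy--Riemann operator, and Debrouwere, Van Boxstael, and Vindas \cite{DVV} found the rates of decay on strips for which $\db$ and $\Delta$ are surjective. The paper \cite{DVV}, which is our starting point, stresses how little is known about weighted spaces in general. One case it mentions is Schwartz's space of slowly increasing functions \cite{Sch},
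\[
\OM(\R^n)=\Big\{f\in C^\infty(\R^n)\ \Big|\ \forall\alpha\in\N^n\ \exists k\in\N:\ \sup_{x\in\R^n}(1+|x|)^{-k}|f^{(\alpha)}(x)|<\infty\Big\}.
\]
Its Fourier image is the space $\OC(\R^n)$ of rapidly decreasing distributions. For earlier work on surjectivity on $\OM$ we refer to Larcher \cite{La} and the references in \cite[Section 1]{DVV}. To our knowledge, no characterization of the surjective operators was available.

We give such a characterization, in every dimension and for all systems. For a single operator it reads as follows.

\begin{theorem}\label{intro}
Let $P$ be a non-constant polynomial and let $V=\{z\in\C^n\mid P(z)=0\}$. The following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $P(D)\colon\OM(\R^n)\to\OM(\R^n)$ is surjective.
\item Every element of $\OC(\R^n)$ is divisible by $P$ in $\OC(\R^n)$.
\item For every sequence $\xi_j\in\R^n$ with $|\xi_j|\to\infty$ such that the translates $V-\xi_j$ converge to a set $W$:
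\begin{enumerate}[label=(\alph*)]
\item each local irreducible component of $W$ at a real point meets $\R^n$ in a set of dimension $n-1$;
\item sheets of $V-\xi_j$ that converge to a real sheet are real for large $j$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Here a sheet is the graph of a holomorphic function on a ball, and it is real if the function is real at real points; precise definitions are in Section \ref{prelim}. The criterion is often easy to check. We make it explicit for all operators in two variables and for operators of real principal type. For instance, $\partial_t^2-\Delta_x+c$ is surjective if and only if $c$ is real. The planar operators $\db$ and $\Delta$ are surjective on $\OM(\R^2)$, but not on $\OM(\R^3)$.

The main tool is a two-constants inequality on $V$ which holds uniformly at infinity and at all small scales. We derive it from a Harnack inequality on branched coverings whose constant does not depend on the length of the Harnack chain. It leads to a Runge type theorem, after which a Mittag-Leffler argument finishes the proof. This last scheme goes back to Malgrange and is also the one used in \cite{DVV}.

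Several other ingredients have a history. Estimates on $V$ as solvability criteria, and dimension conditions like (a), come from \cite{Ho73} and the work of Meise, Taylor, and Vogt \cite{MTV}. Conditions on the size of the real zero set also govern continuous linear division \cite{BS} and right inverses on $\mathcal{S}'$ \cite{Lan}. The sets $W$ are the zero sets of the localizations of $P$ at infinity \cite[Section 10.2]{Ho2}. Our division lemmas are small-ball versions of the local step in the fundamental principle of Ehrenpreis and Palamodov \cite{Eh,Pa}.

Section \ref{prelim} collects definitions and known facts. In Section \ref{mainsec} we state the main result, Theorem \ref{main}, and discuss examples. The two-constants inequality is shown in Section \ref{tcsec} and the approximation theorem in Section \ref{rungesec}. Section \ref{proofsec} completes the proof.

\section{Preliminaries}\label{prelim}

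We write $B(\xi,r)$ for the open ball in $\C^n$ and put $\jp{\xi}=(1+|\xi|^2)^{1/2}$. For $E\subseteq\C^n$ we set $E_\R=E\cap\R^n$, $E^*=\{\bar z\mid z\in E\}$, and $\|G\|_E=\sup_E|G|$, with $\|G\|_\emptyset=0$. The dimension of $E_\R$ is its real dimension. For standard facts on analytic sets we refer to \cite{Ch}.

\subsection{Varieties, sheets, and limits at infinity}
A \emph{variety} is an algebraic set $V\subseteq\C^n$ of pure dimension $d$. \emph{Real coordinates} are coordinates $z=(z',z'')\in\C^d\times\C^{n-d}$ obtained by a real orthogonal transformation. We put $\pi(z)=z'$ and denote balls in the two factors by $B'$ and $B''$.

\begin{definition}
A \emph{sheet} is the graph, in real coordinates, of a holomorphic map $w\colon B'(p,r)\to\C^{n-d}$. It is \emph{real} if $p$ is real and $w$ is real on $B'(p,r)\cap\R^d$.
\end{definition}

By the identity theorem, a sheet over a ball with real centre is real if and only if its real points form a set of dimension $d$.

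\begin{definition}
A closed set $W\subseteq\C^n$ is a \emph{limit of $V$ at infinity} if there are $\xi_j\in\R^n$ with $|\xi_j|\to\infty$ such that $\dist(z,V-\xi_j)\to\dist(z,W)$ for all $z\in\C^n$. We then write $V-\xi_j\to W$.
\end{definition}

All translates of $V$ have the same degree. By the theorems of Bishop and Chow, applied to the projective closures, every sequence of translates has a convergent subsequence, and its limit is empty or a variety of dimension $d$.

Let $0<d<n$. For an open dense set of real coordinate systems, $|z''|\le C(1+|z'|)$ on $V$. We call these \emph{adapted} to $V$. Then $\pi\colon V\to\C^d$ is a branched covering of degree $m=\deg V$, with fibres $\{(z',z''_i)\}_{i=1}^m$. For a generic real linear form $\ell$ on $\C^{n-d}$, the \emph{discriminant}
\[
\Delta_V(z')=\prod_{i\ne k}\big(\ell(z_i'')-\ell(z_k'')\big)
\]
is a non-zero polynomial, and $\pi$ is unramified over $\{\Delta_V\neq0\}$. Given a sequence $\xi_j$, the polynomials $\Delta_V(\xi_j'+\cdot)$ all have the same principal part, so their norms are bounded below. After normalization, a subsequence converges to a polynomial $\Delta_\infty\ne0$. Along this subsequence,
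\begin{equation}\label{disc}
\liminf_{j\to\infty}\ \min_{z'\in K}|\Delta_V(\xi_j'+z')|>0\qquad\text{for all compact }K\subseteq\{\Delta_\infty\ne0\}.
\end{equation}

\subsection{Semialgebraic sets}
We use the following facts from \cite{BCR}. Sets defined by first-order formulas in semialgebraic data are semialgebraic. In a semialgebraic family of sets, it is a semialgebraic condition that a member has a given local dimension at a point. By Hardt's triviality theorem, so is the condition that two points lie in the same path component of a member. Finally, curve selection and Puiseux expansion give the next lemma.

\begin{lemma}\label{semi}
Let $E\subseteq(0,\infty)^2$ be semialgebraic.
\begin{enumerate}[label=(\roman*)]
\item If $(0,0)\in\overline E$, there are $b>0$ and $(t_j,\varepsilon_j)\in E$ with $t_j\to0$ and $\varepsilon_j\le t_j^b$.
\item Suppose that, for each small $t>0$, we have $(t,\varepsilon)\in E$ for all sufficiently small $\varepsilon>0$. Then there is $b\ge1$ such that $(t,t^b)\in E$ for all small $t>0$.
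\end{enumerate}
\end{lemma}

\subsection{Systems and rapidly decreasing distributions}
The ring $R=\C[z_1,\dots,z_n]$ acts on $\OM=\OM(\R^n)$ and $\mathcal{S}'$ through $D$. Let $P$ be a $q\times p$ matrix over $R$. We call $f\in(\mathcal{S}')^q$ \emph{compatible} if $\sum_iQ_i(D)f_i=0$ whenever $Q\in R^q$ and $P^tQ=0$. This is necessary for solving $P(D)u=f$. Put $\M=R^p/P^tR^q$. Then
\[
\Ext^1_R(\M,\OM)\cong\{f\in\OM^q\mid f\text{ compatible}\}\big/P(D)\OM^p .
\]
The \emph{associated varieties} of $P$ are the zero sets of the associated prime ideals of $\M$, embedded ones included. We need Malgrange's extension of the division theorem.

\begin{proposition}[\cite{Ma}]\label{malgrange}
Every compatible $f\in(\mathcal{S}')^q$ equals $P(D)u$ for some $u\in(\mathcal{S}')^p$.
\end{proposition}

For $N\in\mathbb{Z}$, $k\in\N$, and $g\in\mathcal{D}(\R^n)$, set
\[
\|g\|_{N,k}=\max_{|\alpha|\le k}\ \sup_{\xi\in\R^n}\jp{\xi}^{-N}|g^{(\alpha)}(\xi)|.
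\]
Let $X_{N,k}$ be the space of distributions that are bounded for this norm, and let $X_N=\bigcup_kX_{N,k}$. These spaces decrease as $N$ increases, multiplication by $\jp{\xi}^N$ maps $X_{N+L}$ onto $X_L$, and (see \cite[Chapter VII]{Sch})
\[
\mathcal{S}'=\bigcup_NX_N,\qquad \mathcal{F}(\OM)=\OC=\bigcap_NX_N .
\]

\section{Solvability of constant coefficient systems in $\OM$}\label{mainsec}

We consider three conditions on a variety $V$ of dimension $d$.
\begin{enumerate}[leftmargin=3.2em]
\item[$(L)$] If $W$ is a limit of $V$ at infinity and $0\in W$, then $\dim Z_\R=d$ for every irreducible component $Z$ of the germ $(W,0)$.
\item[$(S)$] Let $\xi_j\in\R^n$, $|\xi_j|\to\infty$. In fixed real coordinates, let $w_j$ be sheets contained in $V-\xi_j$, over a fixed ball with real centre. If $w_j$ converges uniformly to a real sheet, then $w_j$ is real for all large $j$.
\item[$(TC)$] There are $b\ge1$ and $c,\delta_0\in(0,1)$ such that, for all $\delta\in(0,\delta_0)$, all $\xi\in\R^n$ with $|\xi|\ge\delta^{-b}$, and all bounded holomorphic $G$ on $B(\xi,\delta)$,
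\[
\|G\|_{V\cap B(\xi,\delta^b)}\le\|G\|_{V_\R\cap B(\xi,\delta)}^{c}\ \|G\|_{B(\xi,\delta)}^{1-c}.
\]
\end{enumerate}
Real translates of limits are limits, so $(L)$ implies the same property at all real points of $W$. Conditions $(L)$ and $(S)$ hold trivially if $d=0$ or $d=n$.

\begin{theorem}\label{main}
Let $P$ be a $q\times p$ matrix of polynomials. The following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item For every compatible $f\in\OM^q$ there is $u\in\OM^p$ with $P(D)u=f$.
\item Every associated variety of $P$ satisfies $(L)$ and $(S)$.
\item Every associated variety of $P$ satisfies $(TC)$.
\end{enumerate}
Moreover, $\Ext^k_R(\M,\OM)=0$ for all $k\ge2$ and all finitely generated $R$-modules $\M$.
\end{theorem}

The proof is given in Section \ref{proofsec}. For a single non-zero polynomial, every $f$ is compatible and the associated varieties are the irreducible components of $V=\{P=0\}$. By passing to subsequences, one sees that $(L)$ and $(S)$ hold for $V$ if and only if they hold for each component. Thus Theorem \ref{intro} is a special case.

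We now make the criterion explicit for two classes of operators. The normalization in the first result can always be achieved by a rotation.

\begin{corollary}
Let $P\in\C[t,\tau]$ have degree $m\geq1$, with non-zero coefficient of $\tau^m$. Then $P(D)$ is surjective on $\OM(\R^2)$ if and only if there is $\varepsilon>0$ such that, for real $t$ with $|t|\ge1/\varepsilon$, no root $\tau$ of $P(t,\cdot)$ satisfies $0<|\im\tau|<\varepsilon$.
\end{corollary}
\begin{proof}
In the half-planes $\pm\operatorname{Re}t>C$ the roots are given by finitely many Puiseux series $w(t)=at+o(|t|)$, with $w'(t)\to a$. On the real half-line, $\im w$ has a limit in $[-\infty,\infty]$, and it vanishes either identically or for no large $|t|$. A branch contributes to limits at infinity only if $\lim\im w$ is finite. In that case $a$ is real, and the branch contributes the lines $\tau=at+\beta$ with $\im\beta=\lim\im w$. Hence $(L)$ always holds, and $(S)$ fails exactly when, for some branch, $\im w$ tends to $0$ without vanishing identically.
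\end{proof}

\begin{corollary}\label{principal}
Let $P=P_m+P_{m-1}+\cdots$ be irreducible, with $P_k$ homogeneous of degree $k$. Suppose that $P_m$ is real and that $\nabla P_m\ne0$ on $\Gamma=\{\theta\in\R^n\mid|\theta|=1,\ P_m(\theta)=0\}$. Then $P(D)$ is surjective on $\OM(\R^n)$ if and only if $P$ is real or $\im P_{m-1}$ has no zero on $\Gamma$.
\end{corollary}
\begin{proof}
Let $\xi_j=r_j\theta_j$ with $r_j\to\infty$, $|\theta_j|=1$, and $\theta_j\to\theta$. Locally uniformly in $z$,
\[
r_j^{1-m}P(\xi_j+z)=r_jP_m(\theta_j)+P_{m-1}(\theta)+\nabla P_m(\theta)\cdot z+o(1).
\]
So the non-empty limits are exactly the hyperplanes $\beta+\nabla P_m(\theta)\cdot z=0$ with $\theta\in\Gamma$ and $\im\beta=\im P_{m-1}(\theta)$. Thus $(L)$ holds, and $(S)$ is vacuous if $\im P_{m-1}$ has no zero on $\Gamma$. Otherwise some limit is a real hyperplane, and near any of its real points $V-\xi_j$ is a single sheet converging to it. If $P$ is real, this sheet is real by uniqueness. Conversely, if it is real, the conjugate polynomial $\overline P$ vanishes on an open part of $V$. Then $P$ divides $\overline P$, and $P=\overline P$ because $P_m$ is real.
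\end{proof}

The following examples illustrate the criterion; we claim no priority for individual operators.

\begin{example}
(a) If $P$ is hypoelliptic, all limits are empty, so $P(D)$ is surjective.

(b) By Corollary \ref{principal}, applied to the irreducible factors, $\partial_t^2-\Delta_x+c$ is surjective on $\OM(\R^n)$, $n\geq2$, if and only if $c\in\R$. For non-real $c$, condition $(L)$ holds and $(S)$ fails.

(c) The zero sets of $z_1+iz_2$ and $z_1^2+z_2^2$ in $\C^3$ are limits of themselves, and their real points form a line. So $(L)$ fails, and the planar operators $\db$ and $\Delta$ are not surjective on $\OM(\R^3)$.

(d) The real polynomial $z_3^2(z_1^2+z_2^2)-1$ has a non-singular zero set. Its limit along $\xi_j=(0,0,j)$ is $\{z_1^2+z_2^2=0\}$, so the operator is not surjective.

(e) The system $D_1^2u=f_1$, $D_1(D_2+iD_3)u=f_2$ on $\R^4$ has the real hyperplane $z_1=0$ as zero set. It is still not solvable for all compatible data in $\OM$, since the embedded variety $z_1=z_2+iz_3=0$ violates $(L)$.
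\end{example}

\section{A two-constants inequality at infinity}\label{tcsec}

The goal of this section is the following result.

\begin{theorem}\label{tc}
A variety that satisfies $(L)$ and $(S)$ satisfies $(TC)$.
\end{theorem}

We start with the flat case. Let $p\in\R^d$ and let $v\ge0$ be plurisuperharmonic on $B'(p,4\rho)\subseteq\C^d$. Then
\begin{equation}\label{flat}
v\ge1\text{ on }B'(p,4\rho)\cap\R^d\quad\Longrightarrow\quad v\ge\tfrac12\text{ on }B'(p,\rho).
\end{equation}
Indeed, given $x+iy\in B'(p,\rho)$ with $y\neq0$, restrict $v$ to the half-disc $\{x+\tau y/|y|:|\tau|<3\rho,\ \im\tau>0\}$. The harmonic measure of its diameter at $\tau=i|y|$ is at least $1-\frac4\pi\arctan\frac13>\frac12$.

The next lemma transports such a bound from one sheet to the others. It is in the spirit of Izumi's linear comparison of vanishing orders \cite{Iz}. Applying Harnack's inequality along a chain of balls would lose a factor at each ball. We show instead that all local means lie in a bounded number of intervals of bounded logarithmic length.

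\begin{lemma}\label{harnack}
Let $b\geq1$, $0<\delta\le1/36$, $0<r\le1$, and $\rho=\delta^b\le\delta r/4$. Let $X$ be an analytic subset of $\Pi=B'(0,r)\times B''(0,h)$ such that $\pi\colon X\to B'(0,r)$ is a branched covering of degree $k\geq 1$. Put
\begin{equation}\label{omega}
\Omega=\{p\in B'(0,\delta r)\mid X\text{ is unramified over }B'(p,4\rho)\},\qquad X_\Omega=X\cap\pi^{-1}(\Omega).
\end{equation}
Let $v\ge0$ be continuous and plurisuperharmonic on $\Pi$. For $x\in X_\Omega$, let $w_x$ be the sheet of $X$ through $x$ over $B'(\pi(x),4\rho)$, and let $\mu(x)$ be the mean of $v(z',w_x(z'))$ over $B'(\pi(x),\rho)$. Then, with $K=2bk4^d$:
\begin{enumerate}[label=(\roman*)]
\item $\mu(x)\le K^k\mu(y)$ whenever $x$ and $y$ are joined by a path in $X_\Omega$.
\item For every $p\in\Omega$, we have $v\ge K^{-1}\min_{\pi(x)=p}\mu(x)$ on $X\cap\pi^{-1}(B'(0,2\delta r))$.
\end{enumerate}
\end{lemma}
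\begin{proof}
For $1\le i\le k$, let $s_i(z')$ be the sum of the $i$ smallest values of $v$ on the fibre over $z'$, counted with multiplicity. This function is continuous and non-negative on $B'(0,r)$. Off the branch locus it is locally a minimum of finitely many plurisuperharmonic functions. Hence it is plurisuperharmonic on $B'(0,r)$. Set $a_i=\inf_{B'(0,2\delta r)}s_i$.

Fix $p\in\Omega$. By Hadamard's theorem, $\varphi_i(t)=\inf_{B'(p,t)}s_i$ is a concave function of $\log t$. Using the radii $\rho<3\delta r<r/2$ and $\varphi_i(r/2)\ge0$, we obtain
\[
\varphi_i(3\delta r)\ge\frac{\log(1/(6\delta))}{\log(r/(2\rho))}\,\varphi_i(\rho)\ge\frac{\varphi_i(\rho)}{2b}.
\]
Since $B'(p,\rho)\subseteq B'(0,2\delta r)\subseteq B'(p,3\delta r)$, this gives
\begin{equation}\label{h1}
a_i\le\varphi_i(\rho)\le2b\,a_i .
\end{equation}

Let $\mu_1\le\dots\le\mu_k$ be the values of $\mu$ on the fibre over $p$. If $\pi(x)=p$ and $z'\in B'(p,\rho)$, the mean value inequality on $B'(z',2\rho)\supseteq B'(p,\rho)$ gives $v(z',w_x(z'))\ge4^{-d}\mu(x)$. Therefore $\varphi_i(\rho)\ge4^{-d}\mu_i$. On the other hand, $s_i$ is at most the sum of $v$ over the $i$ sheets with the smallest means. Averaging yields $\varphi_i(\rho)\le\mu_1+\dots+\mu_i\le k\mu_i$. Together with \eqref{h1},
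\begin{equation}\label{h2}
a_i/k\le\mu_i\le Ka_i/k,\qquad i=1,\dots,k.
\end{equation}
The case $i=1$ proves (ii).

The numbers $a_i$ do not depend on $p$. By \eqref{h2}, the continuous function $\mu$ maps $X_\Omega$ into the union of the $k$ intervals $[a_i/k,Ka_i/k]$. A connected subset of this union is either $\{0\}$ or an interval in $(0,\infty)$ of logarithmic length at most $k\log K$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tc}]
The case $d=0$ is trivial, and the case $d=n$ follows from \eqref{flat}. Let $0<d<n$ and $m=\deg V$.

Given $\delta,\rho\in(0,1)$, call $\xi\in\R^n$ \emph{$(\delta,\rho)$-good} if there are real coordinates and radii $r,h\le\delta/2$, with $4\rho\le\delta r$ and $\rho\le h$, such that:
\begin{enumerate}[label=(G\arabic*)]
\item $V-\xi$ does not meet $\overline{B'}(0,r)\times\partial B''(0,h)$. Thus the set $X=(V-\xi)\cap(B'(0,r)\times B''(0,h))$ is empty or a branched covering of $B'(0,r)$ of degree at most $m$.
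\item With $\Omega$ as in \eqref{omega}, there is $p_0\in\Omega$ such that each point of $X$ over $p_0$ is joined by a path in $X_\Omega$ to a real point at which $X_\R$ has dimension $d$.
\end{enumerate}
Goodness persists when $\rho$ decreases. It is a semialgebraic condition on $(\xi,\delta,\rho)$, since being unramified over a ball means that the fibres over it have constant cardinality.

\begin{claim}
For each $\delta\in(0,1)$ there is $\rho\in(0,1)$ such that all $\xi\in\R^n$ with $|\xi|\ge1/\rho$ are $(\delta,\rho)$-good.
\end{claim}
\begin{claimproof}
Otherwise there are $\rho_j\to0$ and $\xi_j\in\R^n$ with $|\xi_j|\to\infty$ such that $\xi_j$ is not $(\delta,\rho_j)$-good. We may assume that $V-\xi_j\to W$. If $0\notin W$, small fixed radii give $X=\emptyset$ for large $j$, a contradiction. So $0\in W$.

Take coordinates adapted to both $V$ and $W$, and pass to a subsequence satisfying \eqref{disc}. Choose $h\le\delta/2$ such that $0$ is the only point of $W$ in $\{0\}\times\overline{B''}(0,h)$. Then choose $r\le\delta/2$ such that $W$ does not meet $\overline{B'}(0,r)\times\partial B''(0,h)$. For large $j$, (G1) holds for $\xi_j$; let $X^j$ be the corresponding covering. Put
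\[
Y=W\cap\big(B'(0,\delta r)\times B''(0,h)\big),\qquad\Omega_0=B'(0,\delta r)\setminus\{\Delta_\infty\Delta_W=0\}.
\]
Let $Y_1$ be an irreducible component of $Y$. It is mapped properly onto $B'(0,\delta r)$, so it contains $0$. It therefore contains a component of the germ $(W,0)$, and $\dim(Y_1)_\R=d$ by $(L)$. The set $Y_1\setminus\pi^{-1}(\Omega_0)$ is analytic of complex dimension less than $d$, so its real points have dimension less than $d$. Hence the connected manifold $Y_1\cap\pi^{-1}(\Omega_0)$ contains a real sheet.

Fix $p_0\in\Omega_0$. Join each $y\in Y$ over $p_0$ to the centre of a real sheet by a path $\gamma_y$ in $Y\cap\pi^{-1}(\Omega_0)$. Choose $\rho\leq\min\{h,\delta r/4\}$ such that the closed $4\rho$-neighbourhood of the projections of these finitely many paths lies in $\Omega_0$. By \eqref{disc}, $X^j$ is unramified over this neighbourhood for large $j$.

For large $j$ the point $\xi_j$ is not $(\delta,\rho)$-good, so some $x_j\in X^j$ over $p_0$ cannot be joined as in (G2). Along a subsequence, $x_j\to y\in Y$. Lift $\pi\circ\gamma_y$ to a path $\gamma_j$ in $X^j$ starting at $x_j$. Suppose that $\gamma_j(t)\to\gamma_y(t)$ for some $t$, and consider the sheets of $X^j$ through $\gamma_j(t)$ over $B'(\pi(\gamma_y(t)),4\rho)$. They are uniformly bounded, and each of their limits is a sheet in $W$ through $\gamma_y(t)$. There is only one such sheet, so they converge to it locally uniformly. After finitely many steps we reach the end of the path, where the limit sheet is real. By $(S)$, the sheet of $X^j$ through the end point of $\gamma_j$ is real for large $j$. This contradicts the choice of $x_j$.
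\end{claimproof}

By the Claim and Lemma \ref{semi}(ii), there are $b\ge1$ and $\delta_0\le1/36$ such that $\xi$ is $(\delta,\delta^b)$-good whenever $\delta<\delta_0$ and $|\xi|\ge\delta^{-b}$. Fix such $\delta$ and $\xi$, and let $X$ and $p_0$ be as in (G1) and (G2). Note that
\[
(V-\xi)\cap B(0,\delta^b)\subseteq X\cap\pi^{-1}(B'(0,2\delta r)),
\]
so we may assume $X\ne\emptyset$. We may also assume that $\|G\|_{B(\xi,\delta)}=1$ and $\|G\|_{V_\R\cap B(\xi,\delta)}<1$. Take any $\eta$ with $\|G\|_{V_\R\cap B(\xi,\delta)}<\eta<1$, and apply Lemma \ref{harnack} to
\[
v(z)=\min\Big\{1,\frac{\log|G(\xi+z)|}{\log\eta}\Big\}.
\]
We have $v=1$ on $X_\R$. The sheets through the end points in (G2) are real, so $\mu\ge1/2$ at these points by \eqref{flat}. The two parts of the lemma now give
\[
v\ge c:=\tfrac12(2bm4^d)^{-m-1}\qquad\text{on }(V-\xi)\cap B(0,\delta^b).
\]
Thus $\|G\|_{V\cap B(\xi,\delta^b)}\le\eta^c$. Letting $\eta$ decrease proves $(TC)$.
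\end{proof}

\section{A Runge type approximation result}\label{rungesec}

In this section $\pp\subseteq R$ is a prime ideal, possibly $0$, with zero set $V$ of dimension $d$. We assume that $\M=R^p/P^tR^q$ embeds in a free $R/\pp$-module. This means that there is a $p'\times p$ polynomial matrix $T$ such that
\begin{equation}\label{embed}
P^tR^q=\{x\in R^p\mid Tx\in\pp R^{p'}\}.
\end{equation}
We show that a solution of the division problem can be improved by one order of decay by subtracting a null solution. The point is that the loss $A$ below does not depend on the order of the distribution $U$.

\begin{theorem}\label{runge}
Assume \eqref{embed} and let $V$ satisfy $(TC)$. There is $A\in\N$ with the following property. For all $N\in\mathbb{Z}$, $\varepsilon>0$, and $U\in X_N^p$ with $PU\in(\OC)^q$, there is a $\C^p$-valued Radon measure $\Lambda$ on $\R^n$ such that
\[
P\Lambda=0,\qquad\int\jp{\xi}^{N-A}\,\mathrm{d}|\Lambda|\le\varepsilon,\qquad U-\Lambda\in X_{N+1}^p .
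\]
\end{theorem}

We need two division lemmas on small balls.

\begin{lemma}\label{div1}
Let $Q$ be a polynomial matrix. There are $C,N$ such that the following holds for all $\xi\in\R^n$ and $0<s\le1$. If $F$ is a bounded holomorphic vector on $B(\xi,s)$ that is locally equal to $Q$ times a holomorphic vector, then $F=Q\Phi$ on $B(\xi,s/2)$, where $\Phi$ is holomorphic and
\[
\|\Phi\|_{B(\xi,s/2)}\le C(\jp{\xi}/s)^N\|F\|_{B(\xi,s)}.
\]
\end{lemma}
\begin{proof}
Extend $Q_1=Q$ to a finite free resolution with maps $Q_i\colon R^{p_i}\to R^{p_{i-1}}$. It remains exact over $\C[z,\bar z]$. Let the $Q_i$ act by multiplication on vectors over $\mathcal{S}(\C^n)=\mathcal{S}(\R^{2n})$. By Proposition \ref{malgrange} in $2n$ variables and the Fourier transform, $\operatorname{im}Q_i^t=\ker Q_{i+1}^t$ over $\mathcal{S}'(\C^n)$ for all $i\ge1$. By the closed range theorem, each $Q_i$ has closed range over $\mathcal{S}(\C^n)$, and $\ker Q_i=\operatorname{im}Q_{i+1}$ there. In particular, $Q_i$ is open onto its range.

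We prove the following by descending induction on $i$. For all $k\in\N$ and $\theta\in(0,1)$ there are $k',C,N$, independent of $\xi$ and $s$, with this property: if $F$ is a smooth $\db$-closed vector-valued $(0,\nu)$-form on $B(\xi,s)$ whose coefficients lie locally in $Q_i(C^\infty)^{p_i}$, then $F=Q_i\Phi$ on $B(\xi,\theta s)$ for a smooth $\db$-closed form $\Phi$ with
\[
\|\Phi\|_{C^k(B(\xi,\theta s))}\le C(\jp{\xi}/s)^N\|F\|_{C^{k'}(B(\xi,s))}.
\]
This is trivial when $p_i=0$. For the induction step, fix $\theta<\theta_2<\theta_1<1$. Let $\chi\in\mathcal{D}(B(\xi,s))$ be a rescaled fixed cut-off function equal to $1$ on $B(\xi,\theta_1s)$. Solve $Q_i\Phi_0=\chi F$ over $\mathcal{S}(\C^n)$. On $B(\xi,\theta_1s)$ the closed form $\db\Phi_0$ is annihilated by $Q_i$, so it lies locally in the image of $Q_{i+1}$. By induction, $\db\Phi_0=Q_{i+1}\Psi$ on $B(\xi,\theta_2s)$, with $\db\Psi=0$. Solve $\db\Theta=\Psi$ on that ball and put $\Phi=\Phi_0-Q_{i+1}\Theta$.

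In each of these three steps, a prescribed $C^k$-norm of the solution (on $B(\xi,\theta s)$ in the last step) can be bounded by a power of $\jp{\xi}/s$ times some $C^{k'}$-norm of the datum. In the first step this follows from the openness of $Q_i$. In the last it follows by rescaling from the open mapping theorem for $\db$ on the unit ball. This completes the induction. The lemma is the case $i=1$, $\nu=0$, combined with Cauchy's estimates.
\end{proof}

We shall use the Ohsawa--Takegoshi--Manivel theorem in the following form \cite[Theorem 4.1]{De}. Let $O\subseteq\C^n$ be pseudoconvex and let $\sigma\colon O\to\C^k$ be holomorphic, with $|\sigma|\le e^{-1}$ and $\mathrm{d}\sigma_1\wedge\dots\wedge\mathrm{d}\sigma_k\ne0$ on $Y=\sigma^{-1}(0)$. Then a holomorphic function $f$ on $Y$ has a holomorphic extension $F$ to $O$ with
\begin{equation}\label{OT}
\int_O|F|^2\le C_n\int_Y\frac{|f|^2}{|\mathrm{d}\sigma_1\wedge\dots\wedge\mathrm{d}\sigma_k|^2},
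\end{equation}
provided that the right-hand side is finite.

\begin{lemma}\label{div2}
Assume \eqref{embed}. There are $C>0$ and $N_1\in\N$ such that, for all $\xi\in\R^n$ and $0<s\le1$, every bounded holomorphic $G\colon B(\xi,s)\to\C^p$ can be written as $G=P^t\Phi+H$ on $B(\xi,s/8)$, where $\Phi$ and $H$ are holomorphic and
\[
|\Phi|\le C(\jp{\xi}/s)^{N_1}\|G\|_{B(\xi,s)},\qquad|H|\le C(\jp{\xi}/s)^{N_1}\|TG\|_{V\cap B(\xi,s)}.
\]
\end{lemma}
\begin{proof}
We first find a fixed polynomial $J\notin\pp$ and a holomorphic vector $F$ on $B(\xi,s)$ such that
\begin{equation}\label{ext}
F=JTG\text{ on }V\cap B(\xi,s),\qquad\|F\|_{B(\xi,s/2)}\le C(\jp{\xi}/s)^N\|TG\|_{V\cap B(\xi,s)}.
\end{equation}
If $\pp=0$, take $J=1$ and $F=TG$. Otherwise choose $f_1,\dots,f_{n-d}\in\pp$ whose Jacobian matrix has a maximal minor $J_1\notin\pp$. Then $V$ is an irreducible component of $\{f=0\}$. Choose $J_2\notin\pp$ vanishing on the other components, and put $J=J_1J_2$.

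Apply \eqref{OT} to the entries of $JTG$, with $O=B(\xi,s)\setminus\{J=0\}$ and $\sigma=f/(C\jp{\xi}^{\deg f})$. Here $Y=V\cap O$, whose volume is bounded in terms of $\deg V$. The factor $J_1$ cancels the denominator in \eqref{OT} up to a power of $\jp{\xi}$. The extension is square integrable, so it continues holomorphically across $\{J=0\}$. Since $Y$ is dense in $V\cap B(\xi,s)$, the mean value inequality gives \eqref{ext}.

The local rings $\mathcal{O}_z$ of holomorphic germs are flat over $R$, and $\pp\mathcal{O}_z$ is the ideal of germs vanishing on $V$ \cite{Se}. Hence $F$ lies locally in $JT\mathcal{O}_z^p+\pp\mathcal{O}_z^{p'}$. Apply Lemma \ref{div1} to the matrix whose columns are those of $JT$ together with generators of $\pp R^{p'}$. This gives $H$ on $B(\xi,s/4)$, with the required bound, such that $F=JTH$ on $V$. As $J\notin\pp$, it follows that $T(G-H)=0$ on $V\cap B(\xi,s/4)$. By \eqref{embed} and flatness, $G-H$ lies locally in $P^t\mathcal{O}_z^q$. A second application of Lemma \ref{div1} gives $\Phi$.
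\end{proof}

\begin{proof}[Proof of Theorem \ref{runge}]
After multiplication by $\jp{\xi}^N$ we may assume $N=0$. Let $b,c$ be as in $(TC)$, let $N_1$ be as in Lemma \ref{div2}, and let $N_2$ bound the degrees of the entries of $T$. Put
\[
L=2N_1+n+4,\qquad N_3=2N_1+N_2+2,\qquad A_0=\lceil N_3+(N_3+n+2)/c\rceil .
\]
These numbers do not depend on $U$. Choose $k\ge n+1$ such that $U\in X_{0,k}^p$ and $PU\in X_{L,k}^q$. From now on constants may depend on $U$.

\begin{claim}
There are $l\ge k$ and $C>0$ such that, for all $\xi_0\in\R^n$ and $g\in\mathcal{D}(\xi_0+(-1,1)^n)^p$, with $\lambda=\jp{\xi_0}$,
\[
|U(g)|\le C\big(\lambda^{A_0}\|Tg\|_{V_\R}+\lambda^{-n-2}\|g\|_{0,l}\big).
\]
\end{claim}
\begin{claimproof}
For bounded $\lambda$ this holds with any $l\ge k$, so we may take $\lambda$ large. Set
\[
s=\lambda^{-1/k},\qquad\delta=s^{1/b}.
\]
Fix $l>k$, independent of $\lambda$, such that $\lambda s^{l-k}\le\lambda^{-n-2}$ and $\lambda^{N_3}\delta^{lc}\le\lambda^{-n-2}$. Normalize $\|g\|_{0,l}=1$ and write $\eta=\|Tg\|_{V_\R}$.

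Take a partition of unity $(\chi_\nu)$ on the cube, with $O(s^{-n})=O(\lambda)$ terms, such that $\chi_\nu$ is supported in a real ball of radius $s/16$ about a point $\xi_\nu$ with $|\xi_\nu-\xi_0|\le C$, and $|\chi_\nu^{(\alpha)}|\le C_\alpha s^{-|\alpha|}$. Let $G_\nu$ be the Taylor polynomial of $g$ at $\xi_\nu$ of degree $l-1$. Then $|G_\nu|\le C$ on $B(\xi_\nu,1)$, and Taylor's formula gives
\[
\|\chi_\nu(g-G_\nu)\|_{0,k}\le Cs^{l-k},\qquad\|TG_\nu\|_{V_\R\cap B(\xi_\nu,\delta)}\le\eta+C\lambda^{N_2}\delta^l.
\]
For large $\lambda$ we have $\delta<\delta_0$ and $|\xi_\nu|\ge\lambda^{1/k}=\delta^{-b}$. So $(TC)$ yields
\[
\|TG_\nu\|_{V\cap B(\xi_\nu,s)}\le C\lambda^{N_2}(\eta^c+\delta^{lc}).
\]
Write $G_\nu=P^t\Phi_\nu+H_\nu$ as in Lemma \ref{div2}. Since $\jp{\xi_\nu}/s\le C\lambda^2$ and $s^{-k}=\lambda$, Cauchy's estimates give
\[
\|\chi_\nu\Phi_\nu\|_{0,k}\le C\lambda^{2N_1+1},\qquad\|\chi_\nu H_\nu\|_{0,k}\le C\lambda^{N_3-1}(\eta^c+\delta^{lc}).
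\]
Now
\[
U(g)=\sum_\nu\Big(U\big(\chi_\nu(g-G_\nu)\big)+(PU)(\chi_\nu\Phi_\nu)+U(\chi_\nu H_\nu)\Big),
\]
and therefore
\[
|U(g)|\le C\big(\lambda s^{l-k}+\lambda^{2N_1+2-L}+\lambda^{N_3}(\eta^c+\delta^{lc})\big)\le C\big(\lambda^{-n-2}+\lambda^{N_3}\eta^c\big).
\]
The term $\lambda^{N_3}\eta^c$ is at most $\lambda^{-n-2}$ if $\eta\le\lambda^{-(N_3+n+2)/c}$, and at most $\lambda^{A_0}\eta$ otherwise.
\end{claimproof}

Sum the Claim over a partition of unity formed by the integer translates of one test function. With $A_1=A_0+n+1$ we get
\[
|U(g)|\le C\big(\|\jp{\cdot}^{A_1}Tg\|_{V_\R}+\|g\|_{1,l}\big),\qquad g\in\mathcal{D}(\R^n)^p .
\]
By the Hahn--Banach and Riesz theorems, there is a finite $\C^{p'}$-valued measure $\omega$ on $V_\R$ such that $\Lambda=\jp{\cdot}^{A_1}T^t\omega$ satisfies $U-\Lambda\in X_{1,l}^p$. Since $TP^t$ vanishes on $V$, we have $P\Lambda=0$. Moreover, $\int\jp{\xi}^{-A}\mathrm{d}|\Lambda|<\infty$ for $A=A_1+N_2$. Finally, restrict $\omega$ to the complement of a large ball. This makes the integral at most $\varepsilon$, and it changes $\Lambda$ by a compactly supported measure, which belongs to $X_1^p$.
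\end{proof}

\section{Proof of the main result}\label{proofsec}

We begin with a necessary condition for solvability, obtained by summing truncated exponential solutions.

\begin{proposition}\label{obstruction}
Let $\pp$ be a prime ideal with zero set $V$, and suppose that $\Ext^1_R(R/\pp,\OM)=0$. Let $r,a>0$ and $0<\beta<\gamma$. Then there are no $\xi_j\in\R^n$ with $\lambda_j=\jp{\xi_j}\to\infty$, points $\zeta_j\in(V-\xi_j)\cap B(0,r)$, and uniformly bounded holomorphic functions $G_j$ on $B(0,r)$ such that
\[
|\zeta_j|=O(\lambda_j^{-a}),\qquad\lambda_j^{-\beta}=O(|G_j(\zeta_j)|),\qquad\|G_j\|_{(V_\R-\xi_j)\cap B(0,r)}=O(\lambda_j^{-\gamma}).
\]
\end{proposition}
\begin{proof}
Suppose that such sequences exist. After a small change of the exponents and passage to a subsequence, we may assume that the implied constants are $1$, that $\lambda_1\ge2$, and that $\lambda_{j+1}\ge\lambda_j^{j+1}$. Let $t_j=\lambda_j^a$. Take $\chi\in\mathcal{D}(\R^n)$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and set
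\[
u_j(x)=\chi(x/t_j)e^{ix\cdot(\xi_j+\zeta_j)},\qquad u=\sum_j\lambda_j^{-1}u_j .
\]
We have $|u_j^{(\alpha)}|\le C_\alpha\lambda_j^{|\alpha|}$, so $u$ is bounded and continuous. For $Q\in\pp$, the function $Q(D)u_j$ vanishes for $|x|<t_j$, and $\lambda_j\le|x|^{1/a}$ for $|x|\ge t_j$. Hence $Q(D)u\in\OM$. Applying the hypothesis to the system formed by generators of $\pp$, we obtain $u=\varphi+v$, where $\varphi\in\OM$ and $v\in\mathcal{S}'$ is annihilated by $\pp$. In particular, $\operatorname{supp}\widehat v\subseteq V_\R$. Choose $k$ with $\widehat v\in X_{-k,k}$.

Fix an integer $K$ with $(\gamma-\beta)K>1+k+\gamma k$. Let $\theta\in\mathcal{D}(B(0,r)_\R)$ equal $1$ near $0$, and put $h_j=\theta G_j^K$ and $\psi_j=(2\pi)^{-n}\widehat{h_j}$. The sequence $(\psi_j)$ is bounded in $\mathcal{S}$. Consider the functionals
\[
I_j(f)=\int f(x)e^{-ix\cdot\xi_j}\psi_j(x)\,\mathrm{d}x=(2\pi)^{-n}\big\langle\widehat f,h_j(\cdot-\xi_j)\big\rangle .
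\]
Let $N$ be arbitrary. Integration by parts gives $I_j(\varphi)=O(\lambda_j^{-N})$. It also gives $|I_j(u_\nu)|\le C_N(\lambda_\nu/\lambda_j)^{2N}\le C_N\lambda_j^{-N}$ for $\nu<j$. The terms of $u$ with $\nu>j$ contribute $O(\lambda_{j+1}^{-1})=O(\lambda_j^{-N})$. For the remaining term we use
\[
\Big|\chi(x/t_j)e^{ix\cdot\zeta_j}-\sum_{\nu<N}\frac{(ix\cdot\zeta_j)^\nu}{\nu!}\Big|\le C_N\Big(\frac{|x|}{t_j}\Big)^N,\qquad x\in\R^n.
\]
Integrating the sum against $\psi_j$ gives the value at $\zeta_j$ of the Taylor polynomial of $G_j^K$ at $0$ of degree $N-1$. So $I_j(u_j)=G_j(\zeta_j)^K+O(t_j^{-N})$. Taking $N$ large, we conclude that, for large $j$,
\begin{equation}\label{lower}
|I_j(v)|\ge\tfrac12\lambda_j^{-1-\beta K}.
\end{equation}

On the other hand, let $\kappa\in\mathcal{D}(\C)$ equal $1$ near the closed unit disc, and put $\kappa_1(\tau)=\tau^K\kappa(\tau)$. Near $V_\R-\xi_j$, the function $h_j$ coincides with $\lambda_j^{-\gamma K}\theta\,\kappa_1(\lambda_j^\gamma G_j)$, whose $C^k$-norm is $O(\lambda_j^{\gamma k-\gamma K})$. Therefore $I_j(v)=O(\lambda_j^{k+\gamma k-\gamma K})$. By the choice of $K$, this contradicts \eqref{lower}.
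\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(ii)\implies(iii)$. This is Theorem \ref{tc}.

\smallskip
$(iii)\implies(i)$. Suppose first that $\M$ embeds in a free $R/\pp$-module, where the zero set of the prime $\pp$ satisfies $(TC)$. Let $f\in\OM^q$ be compatible. By Proposition \ref{malgrange}, $PU_0=\widehat f$ for some $N\in\mathbb{Z}$ and $U_0\in X_N^p$. Theorem \ref{runge} gives inductively measures $\Lambda_j$, $j\geq0$, such that
\[
P\Lambda_j=0,\qquad\int\jp{\xi}^{N+j-A}\,\mathrm{d}|\Lambda_j|\le2^{-j},\qquad U_{j+1}=U_j-\Lambda_j\in X_{N+j+1}^p .
\]
The series $\sum_{i\ge j}\Lambda_i$ converges in $(\mathcal{S}')^p$ to an element of $X_{N+j-A,0}^p$. Hence
\[
U=U_0-\sum_{i\ge0}\Lambda_i=U_j-\sum_{i\ge j}\Lambda_i
\]
belongs to $X_{N+j-A}^p$ for every $j$. Thus $U\in(\OC)^p$ and $PU=\widehat f$, so that $\Ext_R^1(\M,\OM)=0$.

For general $\M\ne0$, let $\pp$ be maximal among its associated primes and put $\M_1=\{x\in\M\mid\pp x=0\}\neq0$. The only associated prime of $\M_1$ is $\pp$. So $\M_1$ is torsion-free over $R/\pp$ and embeds in a free $R/\pp$-module. Multiplication by generators of $\pp$ embeds $\M/\M_1$ in a finite power of $\M$, so the associated primes of $\M/\M_1$ are among those of $\M$. Since $\M$ is Noetherian, repeating this gives a finite filtration of $\M$ whose quotients are covered by the first case. The long exact sequence yields $\Ext^1_R(\M,\OM)=0$.

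\smallskip
\emph{Vanishing of the higher $\Ext$ groups.} The variety $\C^n$ satisfies $(TC)$. By the first case above with $\pp=0$, we have $\Ext^1_R(\mathcal{N},\OM)=0$ for every submodule $\mathcal{N}$ of a finitely generated free module. Applying this to the syzygy modules of an arbitrary finitely generated $\M$ gives $\Ext^k_R(\M,\OM)=0$ for $k\ge2$.

\smallskip
$(i)\implies(ii)$. Let $\pp$ be an associated prime of $\M$, with zero set $V$ of dimension $d$. We may assume $0<d<n$. The module $R/\pp$ embeds in $\M$, and $\Ext^2_R(\,\cdot\,,\OM)$ vanishes on the quotient. Hence $\Ext^1_R(R/\pp,\OM)=0$, and Proposition \ref{obstruction} applies to $V$.

\emph{Suppose that $(L)$ fails} for a limit $W$ and a component $Z$ of $(W,0)$. If $Z\ne Z^*$, then $Z_\R\subseteq Z\cap Z^*$. If $Z=Z^*$, then $Z_\R$ lies in the singular locus of $Z$, since it would have dimension $d$ at a regular point. In both cases the germ of $W_\R$ lies in a complex analytic germ that does not contain $Z$. So there are $r\le1/2$ and a Lipschitz holomorphic function $G$ on $B(0,2r)$ that vanishes on $W_\R\cap B(0,2r)$, but not identically on $Z$. Choose a holomorphic curve $\phi\colon(\C,0)\to(Z,0)$ such that $G\circ\phi$ vanishes to a finite order $\nu\geq1$.

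Let $E$ be the set of all pairs $(1/\jp{\xi},\varepsilon)$, with $\xi\in\R^n$ and $\varepsilon>0$, such that
\begin{itemize}
\item each point of $W\cap\overline B(0,1)$ is within distance $\varepsilon$ of $V-\xi$;
\item each point of $(V_\R-\xi)\cap\overline B(0,1)$ is within distance $\varepsilon$ of $W_\R$.
\end{itemize}
This set is semialgebraic, and $(0,0)\in\overline E$ because $W$ is a limit. By Lemma \ref{semi}(i), there are $b>0$ and $\xi_j\in\R^n$ with $\lambda_j=\jp{\xi_j}\to\infty$ for which both properties hold with $\varepsilon=\lambda_j^{-b}$. Put $a=b/(2\nu)$, and pick $\zeta_j\in V-\xi_j$ within distance $\lambda_j^{-b}$ of $\phi(\lambda_j^{-a})$. Then
\[
|\zeta_j|=O(\lambda_j^{-a}),\qquad\lambda_j^{-b/2}=O(|G(\zeta_j)|),\qquad\|G\|_{(V_\R-\xi_j)\cap B(0,r)}=O(\lambda_j^{-b}).
\]
This contradicts Proposition \ref{obstruction}.

\emph{Suppose that $(S)$ fails}, so that non-real sheets $w_j$ in $V-\xi_j$ converge to a real sheet $w$. Let $\widetilde V=V\cup V^*$ and $m=\deg\widetilde V$. We may assume that $\widetilde V-\xi_j\to\widetilde W$. After a small real rotation, the sheets remain convergent graphs over a smaller ball, the limit remains real, and the $w_j$ remain non-real. We may therefore assume that the coordinates are adapted to $\widetilde V$ and $\widetilde W$, and that \eqref{disc} holds for $\widetilde V$. Choose a real point $x'$ of the ball with $\Delta_\infty(x')\ne0$. Replacing $\xi_j$ by $\xi_j+(x',w(x'))$, we arrange that $x'=0$ and $w(0)=0$. Since $\pi$ has finite fibres on $\widetilde W$, there are $r,h,c_0>0$ such that $B'(0,r)$ lies in the domain of the $w_j$ and, for $\xi=\xi_j$ with $j$ large,
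\begin{equation}\label{box}
|\Delta_{\widetilde V}(\xi'+\cdot)|\ge c_0\text{ on }B'(0,r),\qquad(\widetilde V-\xi)\cap\big(B'(0,r)\times\partial B''(0,h)\big)=\emptyset .
\end{equation}

For any $\xi\in\R^n$ satisfying \eqref{box}, the part of $\widetilde V-\xi$ over $B'(0,r)$ consists of $m$ disjoint sheets. Each lies entirely in $|z''|<h$ or entirely in $|z''|>h$. Conjugation permutes the sheets, so a non-real one contains no real point. In particular, $(0,w_j(0))$ is a non-real point of $V-\xi_j$, and it tends to $0$.

Consider the semialgebraic set of pairs $(1/\jp{\xi},|\zeta|)$, where $\xi\in\R^n$ satisfies \eqref{box} and $\zeta=(0,\zeta'')$ is a non-real point of $V-\xi$. Its closure contains $(0,0)$. By Lemma \ref{semi}(i), we find a new sequence of such pairs $(\xi_j,\zeta_j)$ and $a>0$ with $\lambda_j=\jp{\xi_j}\to\infty$ and $|\zeta_j|\le\lambda_j^{-a}$. Let $\ell$ be the linear form defining $\Delta_{\widetilde V}$, and set
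\[
G_j(z)=\prod_{\omega}\big(\ell(z'')-\ell(\omega(z'))\big),
\]
where $\omega$ runs over the real sheets of $\widetilde V-\xi_j$ in $\Pi=B'(0,r)\times B''(0,h)$; an empty product is $1$. The $G_j$ are uniformly bounded on $\Pi$ and vanish on $(V_\R-\xi_j)\cap\Pi$.

The point $\zeta_j$ lies on no real sheet. Hence each factor of $G_j(\zeta_j)$ is one of the factors of $\Delta_{\widetilde V}(\xi_j')$. All the latter are $O(\lambda_j)$, and their product has modulus at least $c_0$. So each has modulus at least a constant times $\lambda_j^{-m^2}$, and $\lambda_j^{-m^3}=O(|G_j(\zeta_j)|)$. This contradicts Proposition \ref{obstruction} and completes the proof.
\end{proof}

\end{document}
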